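# A short proof of Hrushovski's theorem on the core and the Lascar group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hrushovski attached to every complete theory a canonical structure, its core. He showed that a compact Hausdorff quotient of the automorphism group of the core maps onto the Lascar group, with compactly generated kernel. We give a short, self-contained proof based on the endomorphisms of the type space over an arbitrary model. It uses only basic model theory, Zorn's lemma and elementary topology.

## 1. The theorem

Let $T$ be a complete first-order theory with monster model $\mathfrak C$. Models of $T$ are small elementary submodels of $\mathfrak C$. Tuples are small but may be infinite. The *Lascar group* $\mathrm{Gal}_L(T)$ is the quotient of $\mathrm{Aut}(\mathfrak C)$ by the subgroup generated by the automorphisms that fix some model pointwise. We write $\bar\sigma$ for the class of $\sigma$. The remaining definitions follow [H1].

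**Patterns.** The structure $S(M)$ has a sort $S_\gamma(M)$ for each finite, negation-closed set $\gamma$ of formulas $\varphi(x,y)$ with distinguished variables $x$. This sort is the Stone space of $\gamma$-types over $M$. Variables are renamed freely. For $t=(\varphi_1,\dots,\varphi_n;\alpha)$, where $\varphi_i(x_i,y)\in\gamma_i$ and $\alpha(y)$ is any formula, there is a relation
$$R_t(p_1,\dots,p_n)\iff\text{no } b\in\alpha(M)\text{ has }\varphi_i(x_i,b)\in p_i\text{ for all } i.$$
It is closed in the Stone topology. We omit $\alpha$ when it is trivially true.

A complete type $p$ over $M$, in any tuple of variables, is identified with the tuple $(p|\gamma)_\gamma$ of its local parts. A tuple $(p_\gamma)_\gamma$ arises in this way exactly when $R_{\varphi,\neg\varphi}(p_\gamma,p_{\gamma'})$ holds for all $\varphi\in\gamma\cap\gamma'$. So homomorphisms $S(M)\to S(N)$ act on complete types. Two complete types are *neighbours*, written $p\sim q$, if some $a\models p$ and $b\models q$ have the same type over some model.

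A *pp formula* is an existentially quantified conjunction of atomic formulas, with equality allowed. Let $\mathcal T$ consist of the negations of the pp sentences false in $S(M)$. A model $J$ of $\mathcal T$ is *universal* if every model of $\mathcal T$ has a homomorphism to $J$. It is *existentially closed* (e.c.) if every homomorphism from $J$ to a model of $\mathcal T$ reflects pp formulas.

**Topology.** Write $J^I$ for a product of sorts indexed by $I$. Its *pp topology* is the coarsest in which all sets defined by pp formulas with parameters are closed. The group $\mathrm{Aut}(J)\subseteq J^J$ has the induced topology. A set is *$\emptyset$-closed* if it is defined by a family of pp formulas without parameters.

An *imaginary sort* is a quotient space $P/E$, where $P$ is an $\emptyset$-closed subset of a finite product of sorts and $E$ is an $\emptyset$-closed equivalence relation on $P$. The structure $J_h$ consists of all Hausdorff imaginary sorts. Its relations are the images of the $\emptyset$-closed sets. The group $\mathrm{Aut}(J_h)$ has the topology of pointwise convergence, which is Hausdorff.

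**Theorem** (Hrushovski [H1, Theorem 1.2]).

**(a)** *The theory $\mathcal T$ does not depend on $M$. It has a universal e.c. model $J$, unique up to isomorphism. For every model $M$, the structure $J$ is a retract of $S(M)$. Thus $|J|\le|S(M)|$, and in particular $|J|\le2^{|T|}$.*

**(b)** *The group $\mathcal G=\mathrm{Aut}(J_h)$ is a compact Hausdorff topological group. The natural homomorphism $\mathrm{Aut}(J)\to\mathcal G$ is surjective and is a topological quotient map.*

**(c)** *There is a canonical surjective homomorphism $\mathcal G\to\mathrm{Gal}_L(T)$. Its kernel is generated by the image of the compact set*
$$K=\{g\in\mathrm{Aut}(J): p\sim gp\text{ for every complete type } p\text{ with coordinates in } J\}.$$

Since $J$ and $\mathfrak C$ have automorphisms, "canonical" in (c) means independent of all choices up to an inner automorphism.

One phrase of the original statement needs correcting. It bounds $|J|$ by "the number of finitary types of $T$". These must be types over a model, as in (a), and this is what the body of [H1] proves. For types over $\emptyset$ the bound is false (Remark 1).

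## 2. Previous proofs and what is new

Krupiński, Pillay and Rzepecki [KPR] used topological dynamics to present $\mathrm{Gal}_L(T)$ as a quotient of a compact Hausdorff group. Krupiński, Newelski and Simon [KNS] showed that the underlying Ellis group is independent of the monster model.

The core and the theorem above are due to Hrushovski [H1], who gave a second treatment in local logic [H2]. Segel [Se] and Rodriguez Fanlo and Segel [RS] develop the theory in positive logic. The most elementary account I know of is Simon's [Si]. He works inside a type space and avoids positive logic, but comments that he does not think this makes anything shorter.

What is new here is the proof. It rests on three simplifications.

1. **The Lascar map is defined on all homomorphisms between type spaces.** It is then multiplicative by inspection. Its kernel is found by retracting one explicit path of endomorphisms into $\mathrm{Aut}(J)$. This removes the comparison of Lascar types in $J$ and $S(M)$, the saturated base model, and the quasi-homomorphism $\mathrm{Aut}(M)\to\mathrm{Aut}(J)$ of [H1, §4] and [H2].

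2. **One lemma supplies all the topology.** A closed set of automorphisms applied to a closed set gives a closed set (Lemma 3). This yields joint continuity, the Hausdorff imaginary sorts, and the lifting of their automorphisms. We need no quantifier elimination for patterns, no homogeneity of $J$, no Morleyzation, and no joint continuity theorem.

3. **The set $K$ is an intersection of closed neighbourhoods of $1$** (Lemma 7). This shows at once that $K$ is compact and that the Lascar map factors through $\mathcal G$. The same argument improves the bound in [H1] on how far an infinitesimal automorphism moves a type, from Lascar distance 2 to 1 (Remark 2).

The other ingredients are known, and all are proved below. Lemma 1 is the ultrapower extension used in [H1]. Lemma 2, which replaces the theory of saturated e.c. models, is Ellis's minimal ideal argument [E]; similar uses appear in [B] and [Sin]. The Tychonoff argument for universality is Mycielski's [M]. The subgroup $H$ of Lemma 4 is classical in topological dynamics [G]. The set $K$ is Hrushovski's $L_1$. Mapping a semigroup onto the Lascar group is an idea from [KPR].

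## 3. The core

**Lemma 1.** *There is a homomorphism $j:S(M)\to S(\mathfrak C)$ such that $j(\mathrm{tp}(a/M))=\mathrm{tp}(a/\mathfrak C)$ for all tuples $a$ from $M$.*

*Proof.* Consider the sort-preserving maps $s:\mathfrak C\to M$. For each formula $\psi(y)$ over $M$ and each $b\in\psi(\mathfrak C)$, form the set $\{s: M\models\psi(sb)\}$. Since $M\prec\mathfrak C$, these sets have the finite intersection property. Take an ultrafilter containing them, and put
$$\varphi(x,b)\in jp\iff\varphi(x,sb)\in p\text{ for almost all } s.$$
An inconsistency in $jp$ with parameters $b$ would give one in $p$ with parameters $sb$, for almost all $s$. So $jp$ is a type. Likewise, if $b$ witnesses $\neg R_t(jp_1,\dots,jp_n)$, then almost every $sb$ witnesses $\neg R_t(p_1,\dots,p_n)$. For the last assertion take $\psi(y)=\varphi(a,y)$. ∎

Restriction $S(\mathfrak C)\to S(N)$ is also a homomorphism. Hence any two structures $S(M)$ and $S(N)$ map to each other, and $\mathcal T$ does not depend on $M$. Fix any model $M$ and write $S=S(M)$.

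**Lemma 2.** *There is a retraction $r$ of $S$ onto a substructure $J$ with $\mathrm{End}(J)=\mathrm{Aut}(J)$.*

*Proof.* The relations of $S$ are Stone-closed, so $\mathrm{End}(S)$ is compact Hausdorff under pointwise convergence. The maps $e\mapsto ef$ are continuous. By Zorn's lemma there is a minimal nonempty closed left ideal $\mathcal I\subseteq\mathrm{End}(S)$. For $f\in\mathcal I$, the set $\mathcal If\subseteq\mathcal I$ is again a closed left ideal, so $\mathcal If=\mathcal I$.

By Zorn's lemma and compactness, some $r\in\mathcal I$ has a fixed-point set $J$ that is maximal among those of elements of $\mathcal I$. Choose $e\in\mathcal I$ with $er=r$. Then $e$ fixes $r(S)\supseteq J$ pointwise, so $r(S)=J$. Thus $r$ is a retraction.

If $k\in\mathrm{End}(J)$, then $kr=(kr)r\in\mathcal I$. So $e'kr=r$ for some $e'\in\mathcal I$, and $re'|_J$ is a left inverse of $k$. A monoid in which every element has a left inverse is a group. ∎

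**Proof of (a).** As a substructure of $S$, the structure $J$ is a model of $\mathcal T$.

Let $B\models\mathcal T$. Every finite part of the positive atomic diagram of $B$ is satisfiable in $S$, by the definition of $\mathcal T$. Tychonoff's theorem gives a homomorphism $B\to S$. Composing with $r$ shows that $J$ is universal.

Given a homomorphism $f:J\to B$, choose a homomorphism $k:B\to J$. Then $kf$ is an automorphism, so $(kf)^{-1}k$ is a left inverse of $f$. Therefore $f$ reflects pp formulas, and $J$ is e.c.

If $B$ is itself universal and e.c., then such $f$ and $k$ exist. The map $k$ is onto because $kf$ is, and it is an embedding because $B$ is e.c. So $B\cong J$. Finally, taking $|M|\le|T|$ gives $|J|\le2^{|T|}$. ∎

## 4. The compact group

Let $G=\mathrm{Aut}(J)$. From now on, $J^I$ and $G$ carry the pp topology.

Equality on $S_\gamma(M)$ is the finite conjunction $\bigwedge_{\varphi\in\gamma}R_{\varphi,\neg\varphi}$. Also $R_t(\bar p)\vee R_{t'}(\bar q)$ is equivalent to $R_{tt'}(\bar p,\bar q)$, where $tt'$ joins the two lists using disjoint parameter variables and the condition $\alpha\wedge\alpha'$. So in $J$ a disjunction of two pp formulas is equivalent to a pp formula. Thus the closed sets are exactly the solution sets of families of pp formulas with parameters.

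**Lemma 3.** *The spaces $J^I$ and $G$ are compact. If $A\subseteq G$ and $X\subseteq J^I$ are closed, then $AX$ and $A^{-1}$ are closed, and $GX$ is $\emptyset$-closed.*

*Proof.* In $S$, pp formulas define Stone-closed sets. So a finitely satisfiable family of pp formulas over $J$ has a solution in $S$, and $r$ carries it to a solution in $J$. Hence $J^I$ is compact.

It follows that $\exists z\bigwedge\Psi(x,z)$ is equivalent in $J$ to the family of formulas $\exists z\bigwedge\Psi_0(x,z)$ with $\Psi_0\subseteq\Psi$ finite. So coordinate projections preserve closed sets and $\emptyset$-closed sets.

Regard $g\in G$ as the tuple $(ga)_{a\in J}$. By Lemma 2, $G$ is the set of tuples satisfying the positive atomic diagram of $J$. So $G$ is $\emptyset$-closed, and hence compact.

The identity $1\in G$ lists all elements of $J$. Therefore $X=\{x:\Psi(x,1)\}$ for a parameter-free family $\Psi$ of pp formulas. Then $gX=\{x:\Psi(x,g)\}$, and
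$$AX=\{x:\exists z\,(z\in A\wedge\Psi(x,z))\}.$$
This set is closed, and it is $\emptyset$-closed when $A=G$. Taking $X=A$, we also see that
$$A^{-1}=\{g\in G:1\in gA\}=\{g\in G:\Psi(1,g)\}$$
is closed. ∎

Points are closed. So by Lemma 3, translations and inversion are homeomorphisms of $G$. Each orbit map $G\to Ga$ is continuous and closed, hence a quotient map.

**Lemma 4.** *Let $H$ be the intersection of all closed neighbourhoods of $1$ in $G$. Then $H$ is a normal subgroup, and $G/H$ is a compact Hausdorff topological group.*

*Proof.* The set $H$ is invariant under inversion and conjugation. Let $A$ be a closed neighbourhood of $1$, with interior $U$. For $u\in U$, the set $Au^{-1}$ is a closed neighbourhood of $1$, so $Hu\subseteq A$. Thus $HU$ is an open subset of $A$, which gives $HU=U$. In particular $HH\subseteq HHU=U\subseteq A$. As $A$ was arbitrary, $H$ is a normal subgroup.

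The map $G\to G/H$ is open. If $g\notin H$, choose $A$ as above with $g\notin A$. Since $HU=U$, the images of $U$ and $G\setminus A$ are disjoint open sets separating $H$ from $gH$. So $G/H$ is compact Hausdorff.

Translations and inversion are homeomorphisms of $G/H$, so it remains to check that multiplication is continuous at $(1,1)$. Let $W\subseteq G/H$ be an open neighbourhood of $1$, with complement $F$. By regularity, $W$ contains a closed neighbourhood $B$ of $1$. The set $B^{-1}F$ omits $1$, and it is closed by Lemma 3 applied to preimages in $G$. Its complement $V$ is a neighbourhood of $1$ with $BV\subseteq W$. ∎

**Proof of (b).** The natural homomorphism $\rho:G\to\mathrm{Aut}(J_h)$ is continuous, because orbit maps are.

*The map $\rho$ is onto.* Let $\beta\in\mathrm{Aut}(J_h)$. Take finitely many points of $J_h$, and a tuple $a$ of representatives for them. The orbit $Ga$ is $\emptyset$-closed by Lemma 3, so $\beta$ preserves its image in $J_h$. Hence the closed set of $g\in G$ that agree with $\beta$ at these points is nonempty. By compactness, some $g$ agrees with $\beta$ everywhere.

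*The kernel is $H$.* Since $\mathrm{Aut}(J_h)$ is Hausdorff, $H\subseteq\ker\rho$. For the converse, let $a$ be a finite tuple from $J$, with stabilizer $G_a$. On $Ga$, the relation of lying in the same $H$-orbit is $G(\{a\}\times Ha)$. This is $\emptyset$-closed by Lemma 3, so the space of $H$-orbits in $Ga$ is an imaginary sort. It is homeomorphic to $G/HG_a$, the coset space of a closed subgroup of $G/H$, so it is Hausdorff.

Therefore, if $g\in\ker\rho$, the closed set $\{h\in H:ha=ga\}$ is nonempty for every finite $a$. By compactness, $g\in H$.

So $\rho$ induces a continuous group isomorphism from the compact group $G/H$ to the Hausdorff group $\mathrm{Aut}(J_h)$. Such a map is a homeomorphism. ∎

## 5. The Lascar group

Let $p,q$ be complete types over a model, and let $\theta(x,x')$ be a parameter-free formula of $T$. Write $p\,[\theta]\,q$ if some $a\models p$ and $b\models q$ satisfy $\theta(a,b)$. By compactness, this is the conjunction, over all $\varphi$ and $\psi$, of the atomic conditions $R_{\varphi,\psi;\alpha}(p,q)$ with
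$$\alpha(y)=\neg\exists x\,x'\,\big(\varphi(x,y)\wedge\psi(x',y)\wedge\theta(x,x')\big).$$
So homomorphisms preserve $[\theta]$.

**Lemma 5.** *Let $f:S(M)\to S(N)$ be a homomorphism, and let $a,b$ be tuples. Then some $\sigma\in\mathrm{Aut}(\mathfrak C)$ satisfies*
$$f(\mathrm{tp}(a/M))=\mathrm{tp}(\sigma a/N)\quad\text{and}\quad f(\mathrm{tp}(b/M))=\mathrm{tp}(\sigma b/N).$$

*Proof.* The map $f$ preserves $[\theta]$ for each $\theta\in\mathrm{tp}(a,b)$. By compactness, the two image types have realizations $a',b'$ with $a'b'\equiv ab$. ∎

Given such an $f$, choose a tuple $c$ enumerating any model, and choose $\sigma$ with $f(\mathrm{tp}(c/M))=\mathrm{tp}(\sigma c/N)$. Define
$$\pi(f)=\bar\sigma\in\mathrm{Gal}_L(T).$$

**Lemma 6.** *The element $\pi(f)$ is well defined, and $\pi(f'f)=\pi(f')\pi(f)$ for composable homomorphisms between type spaces over models.*

*Proof.* Suppose $\sigma'$ is another choice for the same $c$. Then $\sigma'c=\tau\sigma c$ for some $\tau$ fixing $N$. Since $\sigma'^{-1}\tau\sigma$ fixes the model $c$, we have $\bar\sigma'=\bar\sigma$. By Lemma 5, a single $\sigma$ serves for any two choices of $c$. For the product formula, compute $\pi(f')$ using $\sigma c$. ∎

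For $g\in G$ put $\pi(g)=\pi(gr)$, regarding $gr$ as an endomorphism of $S$. Since $(gr)(g'r)=gg'r$, this is a group homomorphism $G\to\mathrm{Gal}_L(T)$. In particular $\pi(r)=1$.

Let $m$ enumerate $M$. Recall that having the same type over some model is expressed by a partial type $\Lambda(x,x')$. It consists of the finite conjunctions of the formulas
$$\exists y\,\Big(\alpha(y)\wedge\bigwedge_{i\le n}\big(\varphi_i(x,y)\leftrightarrow\varphi_i(x',y)\big)\Big),\qquad\alpha\text{ consistent with } T.$$
Indeed, if $a\equiv_Nb$, then any element of $\alpha(N)$ is a witness. Conversely, if $\Lambda(a,b)$ holds, compactness gives $c\equiv m$ with $ac\equiv bc$. So $p\sim q$ exactly when $p\,[\theta]\,q$ for all $\theta\in\Lambda$. In particular, homomorphisms preserve $\sim$.

**Lemma 7.** *The set $K$ is an intersection of closed neighbourhoods of $1$. Hence $K$ is compact and contains $H$.*

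*Proof.* For a complete type $p$ in $J$, let $F_{p,\theta}=\{g\in G:p\,[\theta]\,gp\}$. These sets are closed, and $F_{p,\theta}\cup F_{p,\neg\theta}=G$. If $\theta\in\Lambda$, then $1\notin F_{p,\neg\theta}$, because any two realizations of $p$ have the same type over $M$. So $F_{p,\theta}$ is a neighbourhood of $1$. The intersection over all $p$ and all $\theta\in\Lambda$ is $K$. ∎

**Proof of (c).** Write $[a]=\mathrm{tp}(a/M)$. For $f\in\mathrm{End}(S)$ put $\hat f=rf|_J$. Then $\hat f\in G$ by Lemma 2, and $\pi(\hat f)=\pi(rfr)=\pi(f)$.

*Surjectivity.* For $\sigma\in\mathrm{Aut}(\mathfrak C)$, use Lemma 1 to define an endomorphism of $S$ by
$$f_\sigma(p)=\sigma(jp)|_M.$$
Then $f_\sigma[m]=[\sigma m]$, so $\pi(\hat f_\sigma)=\bar\sigma$.

*The kernel contains $K$.* Let $g\in K$ and $p=r[m]$. Since $p\sim gp$, there are $c\models p$ and $\tau$ fixing a model with $\tau c\models gp$. By Lemma 5, $c$ enumerates a model. So $\pi(g)=\bar\tau=1$.

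*The kernel is generated by $K$.* For $f,f'\in\mathrm{End}(S)$, write $f\sim f'$ if $fp\sim f'p$ for all complete types $p$. We need three observations.

1. *If $f\sim f'$, then $\hat f^{-1}\hat f'\in K$.* For $p$ in $J$, apply the homomorphism $\hat f^{-1}r$ to $fp\sim f'p$.

2. *If $f[m]=f'[m]$, then $f\sim f'$.* Given a tuple $a$, apply Lemma 5 to the pair $m,a$, obtaining $\sigma$ for $f$ and $\sigma'$ for $f'$. After composing $\sigma'$ with an automorphism over $M$, we may assume $\sigma'm=\sigma m$. Then $\sigma a\models f[a]$ and $\sigma'a\models f'[a]$ have the same type over $\sigma M$.

3. *If $\tau$ fixes a model $N$ pointwise, then $f_\sigma\sim f_{\tau\sigma}$.* The global types $\sigma(jp)$ and $\tau\sigma(jp)$ agree over $N$. Realizing their restrictions to $M\cup N$ shows $f_\sigma p\sim f_{\tau\sigma}p$.

Now let $g\in G$ with $\pi(g)=1$. Then $gr[m]=[\tau_n\cdots\tau_1m]$, where each $\tau_i$ fixes a model. By observations 2 and 3,
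$$\mathrm{id}_S\sim f_{\mathrm{id}}\sim f_{\tau_1}\sim f_{\tau_2\tau_1}\sim\dots\sim f_{\tau_n\cdots\tau_1}\sim gr.$$
The map $f\mapsto\hat f$ sends the two ends of this path to $1$ and $g$. By observation 1, $g\in K^{n+2}$.

Thus the kernel of $\pi$ on $G$ is $\langle K\rangle$. By Lemma 7 it contains $H$. So $\pi$ factors through $G/H=\mathcal G$, with kernel generated by the compact image of $K$.

*Canonicity.* Let $i:J\to S$ be the inclusion. Let $i':J\to S(M')$ and $r':S(M')\to J$ be any other homomorphisms with $r'i'=\mathrm{id}_J$. By Lemma 6,
$$\pi(i'gr')=\pi(i'r)\,\pi(igr)\,\pi(ir').$$
Taking $g=1$ shows that the outer factors are inverse to each other. So the two homomorphisms $G\to\mathrm{Gal}_L(T)$ differ by an inner automorphism. ∎

This completes the proof of the theorem.

## 6. Remarks on the statement

**Remark 1 (the cardinality bound).** The following example from [H1, §3] shows that types over $\emptyset$ do not bound $|J|$. Let $T$ be the model completion of the theory of graphs with disjoint unary predicates $P_n$, $n<\omega$. Let $\varphi(x,y)$ be adjacency. By quantifier elimination, $T$ has countably many finitary types over $\emptyset$.

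For $A\subseteq\omega$, let $p_A$ be the $\varphi$-type adjacent exactly to $\bigcup_{n\in A}P_n(M)$. It satisfies $R_{\neg\varphi;P_n}$ for $n\in A$ and $R_{\varphi;P_n}$ for $n\notin A$. For each $n$ these two relations are incompatible. So the elements $rp_A$ are distinct, and $|J|=2^{\aleph_0}$.

**Remark 2 (the other compact quotient).** In [H1] the symbol $\mathcal G$ also denotes $G/\mathfrak g$. Here $\mathfrak g$ is the normal subgroup of *infinitesimal* automorphisms, those that stabilize the closure of every open subset of every sort. We claim that $\mathfrak g$ is closed and $H\subseteq\mathfrak g\subseteq K$. It follows that $G/\mathfrak g$ is also a compact Hausdorff group satisfying (c).

The group $\mathfrak g$ is the intersection of the sets $\{g:gu,\,g^{-1}u\in\overline U\}$, for $U$ open and $u\in U$. These are closed neighbourhoods of $1$, so $\mathfrak g$ is closed and contains $H$.

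Now let $g\in\mathfrak g$, let $p$ be a complete type in $J$, and let $\theta\in\Lambda$. For all sufficiently large $\gamma$, any two realizations of $p|\gamma$ satisfy $\theta$. The relation $[\theta]$ also makes sense for local types, and is again a conjunction of atomic conditions, now with repeated arguments. As in Lemma 7, $\{q\in J_\gamma:p\,[\theta]\,q\}$ is a closed neighbourhood of $p|\gamma$. It therefore contains $gp|\gamma$. By compactness $p\,[\theta]\,gp$, so $g\in K$.

**Remark 3 (conventions).** By Lemma 3, passing to an imaginary sort commutes with directed intersections of closed sets. So using only images of pp-definable sets as the relations of $J_h$ gives the same automorphism group.

Hrushovski also constructs the core of a universal theory with joint embedding, using quantifier-free types over structures that have exactly this universal theory. Parts (a) and (b) have the same proof there. To map $S(M)$ to $S(N)$, run the argument of Lemma 1 with maps $s:N\to M$ and parameter-free, quantifier-free formulas $\psi$.
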